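\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ent}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}

\title{Hausdorff Measure and Dimension for Dyadic Approximation\\ in the Middle-Third Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a Hausdorff theory of approximation by dyadic rationals in the middle-third Cantor set $K$, whose dimension we denote by $\gamma$. First, we prove a zero--full law for Hausdorff measures, for a class of dimension functions that includes $r^\gamma(\log 1/r)^s$ for every $s\ge0$. The case $s=0$ is Velani's conjecture, recently settled by Chow and Yu. Second, we show that the dimension formula conjectured by Bugeaud and Durand holds, in the whole range of exponents, on the translate $K-\alpha$ for almost every $\alpha\in K$. This rests on a sharp formula for the entropy of a block of binary digits of a random point of $K$. We do not prove the dimension formula for $\alpha=0$.
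\end{abstract}

\section{Introduction}

\subsection{Background and statement of results}

Mahler \cite{Mah} asked how well the irrational points of the middle-third Cantor set $K$ can be approximated by rationals. Write
\[
\gamma=\dimh K=\frac{\log 2}{\log 3},
\]
and let $\mu$ be the restriction of $\cH^\gamma$ to $K$, which is a probability measure. For denominators that are powers of $3$, Levesley, Salp, and Velani \cite{LSV} obtained a zero--full law, both for $\mu$ and for Hausdorff measures with general dimension functions.

Our subject is approximation with denominators that are powers of $2$. For $\psi:\N\to[0,\infty)$ and $\alpha\in\R$, put
\[
W_2(\psi;\alpha)=\{x\in K:\ \|2^n(x-\alpha)\|<\psi(2^n)\text{ for infinitely many }n\in\N\},
\]
where $\|\cdot\|$ is the distance to $\Z$. The case $\alpha=0$ is dyadic approximation in $K$, and the general case is dyadic approximation in $K-\alpha$. Allen, Chow, and Yu \cite{ACY} proved that $\mu(W_2(\psi;0))=0$ if
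\[
\sum_n \bigl(2^{-\log n/(\log\log n\cdot\log\log\log n)}\psi(2^n)^\gamma+\psi(2^n)\bigr)<\infty,
\]
and that $\mu(W_2(\psi;0))=1$ for $\psi(2^n)=2^{-\log\log n/\log\log\log n}$. They also recorded a conjecture of Velani for the exact criterion. After progress by Baker \cite{Bak}, by Allen, Baker, Chow, and Yu \cite{ABCY}, by Dai, Li, Wang, and Wu \cite{DLWW}, and by Bandi \cite{Ban}, the conjecture was recently confirmed.

\begin{theorem}[Chow--Yu \cite{CY}]\label{thm:CY}
If $\psi$ is non-increasing, then $\mu(W_2(\psi;0))$ is $0$ or $1$ according as $\sum_n\psi(2^n)$ converges or diverges.
\end{theorem}

In the convergence case, this does not say how large the null set is, or even whether it contains an irrational number. Our first result measures it exactly.

By a \emph{dimension function} we mean a continuous positive function on $(0,1]$ that is increasing near $0$ and tends to $0$ there. We call a dimension function $f(r)=r^\gamma g(r)$ \emph{moderate} if $g$ is non-increasing and, for all large real $t$,
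\begin{equation}\label{eq:moderate}
g(2^{-t-\sqrt t})\ll g(2^{-t})\qquad\text{and}\qquad \log g(2^{-t})\le t^{1/(300\log\log t)}.
\end{equation}
For instance, for large $t$ we may take $g(2^{-t})=t^s$ or $g(2^{-t})=\exp((\log t)^s)$, with any $s\ge0$.

\begin{theorem}[Main Measure Theorem]\label{thm:measure}
Let $f(r)=r^\gamma g(r)$ be moderate, let $\psi:\N\to[0,\infty)$, and let $\alpha\in\R$. Then
\[
\cH^f(W_2(\psi;\alpha))=
\begin{cases}
0&\text{if }\ \sum_{n=1}^\infty\psi(2^n)g(2^{-n})<\infty,\\[1ex]
\cH^f(K)&\text{if }\ \sum_{n=1}^\infty\psi(2^n)g(2^{-n})=\infty\text{ and $\psi$ is non-increasing.}
\end{cases}
\]
\end{theorem}

The case $g=1$, $\alpha=0$ contains Theorem \ref{thm:CY} and both main theorems of \cite{ACY}. Our proof does not use those results. Here is a typical consequence.

\begin{corollary}
Let $a>1$ and $s\ge0$. Suppose that $\psi(2^n)=n^{-a}$, and that $f(r)=r^\gamma(\log(e/r))^s$. Then $\cH^f(W_2(\psi;0))$ is zero if $s<a-1$, and infinite if $s\ge a-1$. In particular $\dimh W_2(\psi;0)=\gamma$.
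\end{corollary}

Taking $a=1/\gamma$ answers a question from \cite{ACY}: there are irrational $x\in K$ for which $\|2^nx\|<n^{-\log3/\log2}$ has infinitely many solutions.

A drop in dimension is expected only when $\psi(2^n)$ decays exponentially. For $\tau>0$, write $W_2(\tau;\alpha)$ for the set corresponding to $\psi(q)=q^{-\tau}$. The following is the dimension part of \cite[Conjecture 2]{BD}, in base $2$.

\begin{conjecture}[Bugeaud--Durand]\label{conj:BD}
If $0<\tau<\gamma/(1-\gamma)$, then
\[
\dimh W_2(\tau;0)=\frac1{1+\tau}+\gamma-1.
\]
\end{conjecture}

As evidence, Bugeaud and Durand studied random models, and gave upper bounds for Lebesgue almost every translate of $K$. We consider the translates that, like $K$ itself, contain the origin. For almost all of these we obtain the exact formula, with no restriction on the exponent.

\begin{theorem}[Main Dimension Theorem]\label{thm:dimension}
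For $\mu$-almost every $\alpha\in K$, we have
\[
\dimh W_2(\tau;\alpha)=\max\Bigl\{\frac1{1+\tau}+\gamma-1,\ 0\Bigr\}\qquad\text{for all }\tau>0.
\]
\end{theorem}

This falls short of Conjecture \ref{conj:BD}, because we cannot show that $0$ lies outside the exceptional set. The main ingredient, however, concerns the untranslated measure $\mu$.

\begin{theorem}\label{thm:entropy}
Let $X$ have law $\mu$. As $n\to\infty$, uniformly for $0\le k\le3n$, the Shannon entropy in bits of the binary digits of $X$ in positions $n+1,\dots,n+k$ is
\[
\min\{k,\ \gamma(n+k)\}+o(n).
\]
\end{theorem}

Both terms in the minimum are trivial upper bounds, up to $O(1)$. The second holds because $K$ meets only $O(2^{\gamma(n+k)})$ dyadic intervals of length $2^{-n-k}$. Thus $2^nX \bmod 1$ has asymptotically full entropy down to the scale $2^{-n\gamma/(1-\gamma)}$, and this exponent is optimal.

\subsection{Main ideas behind the proofs and some preliminaries}

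As in \cite{ACY,CY}, Theorem \ref{thm:measure} is approached through the Fourier transform of $\mu$ and Stewart's method \cite{Ste}. We use that method to find many short windows of ternary digits, each of which distinguishes all of the relevant frequencies from one another. H\"older's inequality then gives equidistribution for every large $n$, with no averaging. The arithmetic input is the following case of Baker's theory.

\begin{theorem}[see \cite{BW}]\label{thm:baker}
There is an absolute constant $C$ such that, if $u,v\in\Z$, $p,q\in\N$ and $2^u3^vq\ne p$, then
\[
|2^u3^vq/p-1|\ge\exp\bigl(-C\log(3pq)\log(3+|u|+|v|)\bigr).
\]
\end{theorem}

For Theorem \ref{thm:entropy}, we cut the ternary digits of $X$ into boundedly many long blocks. We show that a block of Cantor digits contributes essentially as much entropy as a block that is unrestricted with probability $\gamma$ and absent otherwise, or more. Comparisons of this kind between noise and erasure come from information theory; see Samorodnitsky \cite{Sam} and Polyanskiy and Wu \cite{PW}. That the constant is exactly $\gamma$ comes from an inequality of Gu and Polyanskiy \cite{GP}. The unrestricted blocks are then handled by a consequence of the Subspace Theorem. For a non-zero integer $y$, let $y^*$ be its largest divisor coprime to $6$.

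\begin{theorem}[Evertse {\cite[Theorem 2]{Eve}}]\label{thm:evertse}
Let $k\in\N$ and $\delta>0$. If $y_0,\dots,y_k$ are integers with no vanishing non-empty subsum, then
\[
|y_0+\dots+y_k|\,y_0^*\cdots y_k^*\gg_{k,\delta}\bigl(\max_i|y_i|\bigr)^{1-\delta}.
\]
\end{theorem}

\noindent\textbf{Notation.} Each $x\in K$ is uniquely $\sum_{j\ge1}x_j3^{-j}$ with $x_j\in\{0,2\}$. The shift $T$ on these digits preserves $\mu$, and $Tx\equiv3x\pmod1$. A \emph{cylinder} $J$ of depth $m$ is the set of points of $K$ with prescribed first $m$ digits. It has diameter $|J|=3^{-m}$ and measure $\mu(J)=2^{-m}=|J|^\gamma$. We write $\mu_J$ for the normalised restriction of $\mu$ to $J$, and $I_m(x)$ for the cylinder of depth $m$ containing $x$. We also put
\[
A_n(\delta;\alpha)=\{x\in K:\ \|2^n(x-\alpha)\|<\delta\}.
\]
Shannon entropy is denoted by $\ent$, and is taken \emph{to base $3$} from now on.

\medskip
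Both of our lower bounds use the following Cantor-type construction, which is in the spirit of \cite{Fal,BV}.

\begin{lemma}\label{lem:construction}
Let $f$ be a dimension function, let $U_1,U_2,\dots$ be open subsets of $K$, and let $\omega_m\to\infty$. Suppose that for each $k$, and each cylinder $I$ of any depth $m$, there is a measure $\nu$ concentrated on $I\cap U_k$, with bounded density with respect to $\mu$, such that
\[
\nu(I)\ge\omega_m\mu(I),\qquad \nu(J)\le f(|J|)\quad\text{for all cylinders }J\subseteq I.
\]
Then $\cH^f(\bigcap_kU_k)=\infty$.
\end{lemma}

\begin{proof}
After halving $\omega_m$, we may assume that each $\nu$ has compact support in $I\cap U_k$. Fix $C>0$, and set $\nu_0=C\mu$ and $U_0=K$. Taking $J=I$ in the hypothesis shows that, for some $m_0$,
\begin{equation}\label{eq:frostman}
\nu_k(J)\le f(|J|)\quad\text{for all cylinders $J$ of depth at least $m_0$}
\end{equation}
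when $k=0$.

Suppose that $\nu_{k-1}$ satisfies \eqref{eq:frostman}, has bounded density, and has compact support in $U_{k-1}$. Choose $m_k>m_{k-1}$ so large that $\omega_{m_k}$ exceeds this density, and that every cylinder of depth $m_k$ meeting the support lies in $U_{k-1}$. On each such cylinder $I$, replace $\nu_{k-1}$ by the measure provided for $I$ and $k$, scaled down to have mass $\nu_{k-1}(I)$. The resulting measure $\nu_k$ has the same three properties, with $U_k$ in place of $U_{k-1}$.

The mass of each cylinder is eventually constant, so the $\nu_k$ converge weakly. The limit has mass $C$, is concentrated on $\bigcap_kU_k$, and satisfies \eqref{eq:frostman}. A subset of $K$ with diameter in $[3^{-m},3^{1-m})$ meets at most two cylinders of depth $m$. The mass distribution principle therefore gives $\cH^f(\bigcap_kU_k)\ge C/2$, and $C$ was arbitrary.
\end{proof}

\section{Dyadic rationals near the Cantor set}

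\subsection{Fourier analysis}

Put
\[
\delta_n=\exp\bigl(-n^{1/(200\log\log n)}\bigr).
\]

\begin{proposition}\label{prop:equi}
As $n\to\infty$, we have
\[
\mu_J(A_n(\delta;\alpha))=(2+o(1))\delta,
\]
uniformly for $\alpha\in\R$, $\delta_n\le\delta\le1/2$, and cylinders $J$ with $|J|\ge2^{\sqrt n-n}$.
\end{proposition}

Throughout this subsection $n$ is large. Let $\lambda=2^n|J|\ge2^{\sqrt n}$ and $Q=\lceil\delta_n^{-2}\rceil$. Let $L$ be the least integer with $3^L\ge5Q$, so that $L\ll n^{1/(200\log\log n)}$. Define $j_0\in\N$ by $1\le2\lambda3^{-j_0}<3$, and note that $j_0\ge\sqrt n/2$. For $i\ge0$, put $\theta_i=2\lambda3^{i-j_0}$. The usual product formula gives
\begin{equation}\label{eq:product}
|\hat\mu(h\lambda)|=\prod_{j\ge1}|\cos(2\pi h\lambda3^{-j})|\le\prod_{0\le i<j_0}|\cos(\pi h\theta_i)|.
\end{equation}
We call an index $i$ \emph{good} if $\|q\theta_i\|\ge1/(5Q)$ for all integers $1\le q\le Q$.

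\begin{lemma}\label{lem:good}
If $a$ is an integer with $n^{1/4}\le a\le\sqrt n$, then $[a,a(\log n)^2/2]$ contains a good index.
\end{lemma}

\begin{proof}
Suppose that none of $a,a+1,\dots,b$ is good. For each such $i$, choose integers $p_i$ and $1\le q_i\le Q$ with $|q_i\theta_i-p_i|<1/(5Q)$. As $\theta_{i+1}=3\theta_i$, we have
\[
|3p_iq_{i+1}-p_{i+1}q_i|\le3q_{i+1}|p_i-q_i\theta_i|+q_i|q_{i+1}\theta_{i+1}-p_{i+1}|<1
\]
for $a\le i<b$. Hence $p_b/q_b=3^{b-a}p_a/q_a$, and so $|\theta_a-p_a/q_a|<3^{a-b}/5$. Since $\theta_a\ge1$, this gives
\[
|\theta_aq_a/p_a-1|\le3^{a-b}.
\]
Here $\theta_a=2^{n+1}3^v$ with $|v|\le2n$. Moreover $1\le p_a\le3^{a+2}Q<2^n$, so the left-hand side is non-zero. As $\log Q\le a$, Theorem \ref{thm:baker} yields $b-a\ll a\log n$.
\end{proof}

Let $F(t)=\prod_{0\le j<L}|\cos(\pi3^jt)|$ and $\rho=\cos(\pi/9)<0.94$.

\begin{lemma}\label{lem:window}
If $i$ is good, $s\ge1$ and $L\rho^s\le1$, then $\sum_{h=1}^QF(h\theta_i)^s\ll L\rho^s$.
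\end{lemma}

\begin{proof}
Let $w(h)$ be the word formed by the first $L+1$ ternary digits of the fractional part $\{h\theta_i\}$. Since $i$ is good, the words $w(1),\dots,w(Q)$ are distinct, and none equals $00\cdots0$ or $22\cdots2$.

For a word $w$, let $d(w)$ count its pairs of adjacent digits other than $00$ and $22$. Then $d(w(h))\ge1$. Each such pair gives an index $j<L$ with $\|3^jh\theta_i\|\ge1/9$, so $F(h\theta_i)\le\rho^{d(w(h))}$. At most $3\binom Ld3^d$ words have $d(w)=d$. The sum is therefore at most $3((1+3\rho^s)^L-1)\ll L\rho^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
Let $s=\lceil\log n/(9\log\log n)\rceil$ and $a_t=\lceil n^{1/4}\rceil\lceil(\log n)^2\rceil^t$. Then $a_s\le\sqrt n/2\le j_0$. For $0\le t<s$, Lemma \ref{lem:good} provides a good index $i_t\in[a_t,a_{t+1}/2]$. The windows $[i_t,i_t+L)$ are disjoint and lie in $[0,j_0)$. Also $\rho^s\le n^{-1/(150\log\log n)}$, so $L\rho^s=o(1)$. By \eqref{eq:product}, H\"older's inequality and Lemma \ref{lem:window},
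\begin{equation}\label{eq:l1}
\sum_{h=1}^Q|\hat\mu(h\lambda)|\le\sum_{h=1}^Q\prod_{t<s}F(h\theta_{i_t})\le\prod_{t<s}\Bigl(\sum_{h=1}^QF(h\theta_{i_t})^s\Bigr)^{1/s}=o(1).
\end{equation}

Let $\sigma$ be the law of $2^n(x-\alpha)\bmod1$ under $\mu_J$. By self-similarity, $|\hat\sigma(h)|=|\hat\mu(h\lambda)|$. Selberg's form of the Erd\H os--Tur\'an inequality \cite[Chapter 1, Theorem 1]{Mon} states that, for any arc $B$,
\[
\bigl|\sigma(B)-|B|\bigr|\ll Q^{-1}+(Q^{-1}+|B|)\sum_{h=1}^Q|\hat\sigma(h)|.
\]
We take $B=(-\delta,\delta)$, and use \eqref{eq:l1} together with $Q^{-1}=o(\delta)$.
\end{proof}

\subsection{Entropy}

\subsubsection{Comparing Cantor digits with unrestricted digits}

The next lemma is the three-colour case of Gu and Polyanskiy's contraction bound for the colouring channel \cite{GP}. We include a proof.

\begin{lemma}\label{lem:three}
Let $A$ be a random element of $\Z/3\Z$, and let $V$ be independent of $A$ and uniform on $\{0,1\}$. Then $\ent(A+V)\ge\gamma+(1-\gamma)\ent(A)$.
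\end{lemma}

\begin{proof}
Let $(p_0,p_1,p_2)$ be the law of $A$. The three probabilities for $A+V$ are the numbers $(1-p_i)/2$. Put
\[
\phi(t)=-t\log t,\qquad\kappa=2(1-\gamma)\in(1/2,1),\qquad\Phi(t)=\phi(1-t)-\kappa\phi(t).
\]
The claim is equivalent to $\sum_i\Phi(p_i)\ge0$. Note that $\Phi(0)=\Phi(1/3)=\Phi(1)=0$. If some $p_i$ vanishes, then the sum has the form $(1-\kappa)(\phi(t)+\phi(1-t))\ge0$.

At an interior minimum the three values $\Phi'(p_i)$ agree. As $\Phi''(t)=\kappa/t-1/(1-t)$ has only one zero, two of the $p_i$ are then equal. It thus suffices to show that $\Psi(t)=2\Phi(t)+\Phi(1-2t)\ge0$ on $[0,1/2]$. We compute that
\[
\Psi''(t)=\frac{2\bigl((2-\kappa)t-(1-\kappa)\bigr)}{t(1-t)(1-2t)}.
\]
So $\Psi$ is concave on $[0,t_1]$ and convex on $[t_1,1/2]$, where $t_1=(1-\kappa)/(2-\kappa)<1/3$. Since $\Psi(1/3)=\Psi'(1/3)=0$, we have $\Psi\ge0$ on the second interval. Since $\Psi(0)=0\le\Psi(t_1)$, the same holds on the first.
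\end{proof}

Carries do not degrade this constant.

\begin{lemma}\label{lem:block}
Let $\Gamma$ be a finite abelian group, let $L\in\N$, and let $\theta\in\Gamma$ have order divisible by $3^L$. Let $Y,U,V$ be independent, where $Y$ takes values in $\Gamma$, the variable $U$ is uniform on $\{0,\dots,3^L-1\}$, and $V$ is uniform on those of these integers whose ternary digits are all $0$ or $1$. Then
\[
\ent(Y+V\theta)\ge\gamma\,\ent(Y+U\theta)+(1-\gamma)\ent(Y)-2.
\]
\end{lemma}

\begin{proof}
First let $A$ be any random integer in $[0,3^L)$ independent of $V$, and let $B=(A+V)\bmod3^L$. Index ternary digits from the least significant one. Then $B_j\equiv A_j+V_j+c_j\pmod3$, where the carry $c_j$ and the digits $B_{<j}$ are functions of $(A_{<j},V_{<j})$. By the chain rule and Lemma \ref{lem:three},
\begin{equation}\label{eq:chain}
\begin{split}
\ent(B)\ge\sum_j\ent(B_j\mid A_{<j},V_{<j})&=\sum_j\ent\bigl((A_j+V_j)\bmod3\mid A_{<j}\bigr)\\
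&\ge\gamma L+(1-\gamma)\ent(A).
\end{split}
\end{equation}

Now partition $\Gamma$ into progressions $\{y+t\theta:0\le t<3^L\}$, where $y$ runs over a set $\Gamma_0$ that is invariant under translation by $3^L\theta$. Write $Y=Y_0+A\theta$ with $Y_0\in\Gamma_0$ and $0\le A<3^L$. The element $Y+V\theta$, together with the bit $\lfloor(A+V)/3^L\rfloor$, determines $(Y_0,B)$. Applying \eqref{eq:chain} conditionally on $Y_0$ gives
\begin{align*}
\ent(Y+V\theta)+1&\ge\ent(Y_0)+\gamma L+(1-\gamma)\ent(A\mid Y_0)\\
&=\gamma(\ent(Y_0)+L)+(1-\gamma)\ent(Y).
\end{align*}
Finally $\ent(Y+U\theta)\le\ent(Y_0)+L+1$, since $A+U$ takes fewer than $2\cdot3^L$ values.
\end{proof}

\subsubsection{Applying the Subspace Theorem}

For integers $n\ge1$ and $0\le\ell\le2n$, we write
\[
M=\ell+\lfloor\gamma n\rfloor,\qquad \pi(x)=\pi_{n,\ell}(x)=\lfloor3^\ell\{2^nx\}\rfloor .
\]
Thus $\pi(x)$ records the first $\ell$ ternary digits of $\{2^nx\}$, and
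\begin{equation}\label{eq:scale}
3^{-\ell}\le2^n3^{-M}<3^{1-\ell}.
\end{equation}

\begin{lemma}\label{lem:separation}
Let $N\in\N$ and $\eps>0$, and let $n$ be large in terms of these. Suppose that $k\le N$ and $L$ are positive integers with $kL\le\ell-\eps n$. Let $L\le e_1<\dots<e_k\le M$ be integers with $e_{i+1}-e_i\ge L$, and let $b_1,\dots,b_k$ be integers with $0<|b_i|<3^L$. Then
\[
\Bigl\|\sum_{i=1}^k2^{n+1}b_i3^{-e_i}\Bigr\|\ge3^{-\ell}.
\]
\end{lemma}

\begin{proof}
The $i$th term has $3$-adic valuation less than $L-e_i\le0$, whereas each earlier term has valuation at least $L-e_i$. Hence no non-empty subsum is an integer.

Denote the full sum by $z$, and suppose that $|z-a|<3^{-\ell}$ for some $a\in\Z$. We have $|z|\ge2^{n+1}3^{-M}>3^{-\ell}$, so $a\ne0$. The integers
\[
y_0=-3^Ma,\qquad y_i=2^{n+1}3^{M-e_i}b_i\quad(1\le i\le k)
\]
therefore have no vanishing non-empty subsum. Their largest modulus $y$ satisfies $3^M|a|\le y\le3^{5n}$. By Theorem \ref{thm:evertse},
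\[
y^{1-\eps/10}\ll_{N,\eps}3^{M-\ell}\cdot|a|\cdot3^{kL}\le3^{-\eps n}y.
\]
Hence $3^{\eps n}\ll_{N,\eps}3^{\eps n/2}$, which is false for large $n$.
\end{proof}

Let $X$ have law $\mu$. For $0\le m\le M$, put
\[
Z=Z(X)=\sum_{m<j\le M}X_j3^{-j},\qquad h=\min\{\ell,\gamma(M-m)\}.
\]
Observe that $\pi(Z)$ takes at most $3^h$ values.

\begin{proposition}\label{prop:entropy}
As $n\to\infty$, uniformly for $0\le\ell\le2n$ and $0\le m\le M$, we have
\[
\ent(\pi(Z))=h+o(n)\qquad\text{and}\qquad\ent(\pi(X)\mid X_1,\dots,X_m)=h+o(n).
\]
\end{proposition}

\begin{proof}
Once $X_1,\dots,X_m$ are given, \eqref{eq:scale} shows that each of $\pi(X)$ and $\pi(Z)$ determines the other up to $O(1)$ choices. It therefore suffices to prove that $\ent(\pi(Z))\ge h-o(n)$.

We work in $\Gamma=3^{-M}\Z/\Z$. Let $W$ be independent of $X$ and uniform on $\{t3^{-M}:0\le t<3^{M-\ell}\}$. Given $\pi(Z)$, the sum $W+2^nZ$ takes at most $2\cdot3^{M-\ell}$ values. Thus
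\begin{equation}\label{eq:noise}
\ent(\pi(Z))\ge\ent(W+2^nZ)-(M-\ell)-1.
\end{equation}

Fix $\eps>0$ and $N\in\N$, and put $L=\lfloor(M-m)/N\rfloor\le3n/N$. We may assume that $L\ge1$, since otherwise $h<N$. For $1\le i\le N$, let $e_i=m+iL$ and $\xi_i=2^{n+1}3^{-e_i}\in\Gamma$. Then $\xi_i$ has order $3^{e_i}$. The digits $X_j$ with $e_i-L<j\le e_i$ contribute $V_i\xi_i$ to $2^nZ$, where the $V_i$ are independent copies of the variable $V$ in Lemma \ref{lem:block}.

Removing an independent summand cannot increase entropy, so we may discard the digits beyond $e_N$. Applying Lemma \ref{lem:block} to the $N$ blocks in turn, we obtain
\begin{equation}\label{eq:erasure}
\ent(W+2^nZ)\ge\E_{\mathcal S}\,\ent\Bigl(W+\sum_{i\in\mathcal S}U_i\xi_i\Bigr)-2N.
\end{equation}
Here the $U_i$ are independent copies of $U$, and the random set $\mathcal S$ contains each $i\le N$ independently with probability $\gamma$.

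Let $k_0=\max\{0,\lfloor(\ell-\eps n)/L\rfloor\}$. If $\#\mathcal S\le k_0$, then by Lemma \ref{lem:separation} distinct choices of $(U_i)_{i\in\mathcal S}$ give sums that are at least $3^{-\ell}$ apart modulo $1$. As $0\le W<3^{-\ell}$, the entropy on the right of \eqref{eq:erasure} then equals $M-\ell+L\cdot\#\mathcal S$. For larger $\mathcal S$ it is at least $M-\ell+Lk_0$, as we see by discarding summands.

Since $\E|\#\mathcal S-\gamma N|\le\sqrt N$, we conclude from \eqref{eq:noise} and \eqref{eq:erasure} that
\[
\ent(\pi(Z))\ge L\min\{\gamma N,k_0\}-L\sqrt N-2N-1\ge h-\eps n-\frac{6n}{\sqrt N}-O(N)
\]
for large $n$. As $\eps$ and $N$ were arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Take $m=0$ and $\ell=\lfloor\gamma k\rfloor$. The block of binary digits and $\pi(X)$ determine one another up to $O(1)$ choices. We divide by $\gamma$ to convert the entropy to bits.
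\end{proof}

\subsubsection{From entropy to counting}

We say that $x\in K$ is \emph{$(n,\ell,\eps)$-light} if
\begin{equation}\label{eq:light}
\mu\bigl(A_n(3^{2-\ell};x)\cap I_m(x)\bigr)\le3^{\eps n}\max\{2^{-m}3^{-\ell},\,2^{-M}\}\qquad(0\le m\le M).
\end{equation}
To obtain a summable bound for the exceptions, we use the blowing-up method of Ahlswede, G\'acs, and K\"orner \cite{AGK}. This relies on concentration of measure \cite{Tal}: if $B'$ is the Hamming $t$-neighbourhood of a subset $B$ of the uniform $d$-dimensional discrete cube, then
\begin{equation}\label{eq:concentration}
\PP(B)(1-\PP(B'))\le e^{-t^2/(4d)}.
\end{equation}

\begin{lemma}\label{lem:light}
For each $\eps>0$ there is $c>0$ such that, for large $n$ and all $0\le\ell\le2n$, the set of points that are not $(n,\ell,\eps)$-light has $\mu$-measure at most $e^{-cn}$.
\end{lemma}

\begin{proof}
It suffices to treat a single value of $m$, and we may assume that $m<M$. The right-hand side of \eqref{eq:light} equals $2^{-m}3^{\eps n-h}$. If $x'\in A_n(3^{2-\ell};x)\cap I_m(x)$ then, by \eqref{eq:scale}, the residues $\pi(Z(x))$ and $\pi(Z(x'))$ differ by at most $13$ modulo $3^\ell$. So if \eqref{eq:light} fails, then the law of $\pi(Z)$ gives mass greater than $3^{\eps n-h}$ to the $13$-neighbourhood of $\pi(Z(x))$. The set $\mathcal E$ of residues with this property has at most $27\cdot3^{h-\eps n}$ elements.

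Regard $B=\{\pi(Z)\in\mathcal E\}$ as a subset of the cube $\{0,2\}^{M-m}$, and let $B'$ be its Hamming $\delta n$-neighbourhood. Choose $\delta>0$ small in terms of $\eps$. Changing at most $\delta n$ digits then adds to $Z$ one of at most
\[
\sum_{i\le\delta n}\binom{3n}{i}2^i\le3^{\eps n/4}
\]
possible numbers. This number and the old value of $\pi(Z)$ determine the new value up to two choices. Hence $\pi(Z)$ takes at most $3^{h-\eps n/2}$ values on $B'$, and so
\[
\ent(\pi(Z))\le1+h-\PP(B')\,\eps n/2.
\]
By Proposition \ref{prop:entropy}, we have $\PP(B')\le1/2$ for large $n$. Now \eqref{eq:concentration} gives $\PP(B)\le2e^{-\delta^2n/12}$.
\end{proof}

\section{Convergence theory}\label{sec:convergence}

\subsection{Hausdorff measure}

We prove the convergence part of Theorem \ref{thm:measure}. Write $\psi_n=\psi(2^n)$. By \eqref{eq:moderate},
\begin{equation}\label{eq:tiny}
\sum_n\delta_ng(2^{-n})<\infty.
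\end{equation}
We may therefore increase $\psi_n$ so that $\psi_n\ge2\delta_n$ for large $n$. As $g\ge g(1)>0$, we also have $\psi_n\to0$. Put $r_n=2^{-n}\psi_n$, and define the integer $m_n$ by
\begin{equation}\label{eq:mn}
r_n/6<3^{-m_n}\le r_n/2.
\end{equation}
For large $n$, it follows from $\psi_n\ge2\delta_n$ and \eqref{eq:moderate} that
\begin{equation}\label{eq:gmn}
3^{-m_n}\ge2^{-n-\sqrt n}\qquad\text{and}\qquad g(3^{-m_n})\ll g(2^{-n}).
\end{equation}

A cylinder of depth $m_n$ that meets $A_n(\psi_n;\alpha)$ lies in $A_n(2\psi_n;\alpha)$. By Proposition \ref{prop:equi}, there are $O(2^{m_n}\psi_n)$ such cylinders $J$. The sum of $f(|J|)$ over them is $O(\psi_ng(2^{-n}))$, by \eqref{eq:gmn}. This is summable over $n$, so $\cH^f(W_2(\psi;\alpha))=0$.

\subsection{Hausdorff dimension}

Next, we prove the upper bound in Theorem \ref{thm:dimension}. By Lemma \ref{lem:light} and the Borel--Cantelli Lemma, $\mu$-almost every $\alpha$ has the following property. For each $\eps>0$ and all large $n$, it is $(n,\ell,\eps)$-light for every $\ell\le2n$. Fix such an $\alpha$.

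Let $0<\tau\le\gamma/(1-\gamma)$, and put $\ell=\lfloor\gamma\tau n\rfloor\le2n$. By \eqref{eq:scale}, a cylinder of depth $M$ that meets $A_n(2^{-\tau n};\alpha)$ lies in $A_n(3^{2-\ell};\alpha)$. By \eqref{eq:light} with $m=0$, the number of such cylinders is at most
\[
3^{\eps n}\max\{3^{\gamma M-\ell},1\}.
\]
Since $M\sim\gamma(1+\tau)n$ and $\eps$ is arbitrary, these covers give
\[
\dimh W_2(\tau;\alpha)\le\gamma-\frac{\tau}{1+\tau}=\frac1{1+\tau}+\gamma-1.
\]
The bound is $0$ at $\tau=\gamma/(1-\gamma)$, and the case of larger $\tau$ follows by inclusion.

\section{Divergence theory}

\subsection{Hausdorff measure}

We now complete the proof of Theorem \ref{thm:measure}. We may replace $\psi_n$ by $\min\{\psi_n,1/n\}$ without losing monotonicity or divergence. Indeed, if this changes infinitely many terms, then the new values have sum at least $1/2$ over infinitely many ranges $(n/2,n]$.

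By \eqref{eq:tiny}, the series still diverges when restricted to $\mathcal N=\{n:\psi_n\ge2\delta_n\}$. For $n\in\mathcal N$, define $r_n$ and $m_n$ as in Section \ref{sec:convergence}, and note that $m_n$ is non-decreasing. Let $E_n$ be the union of the cylinders of depth $m_n$ contained in $A_n(\psi_n;\alpha)$. Then $E_n\supseteq A_n(\psi_n/2;\alpha)$. For large $n\in\mathcal N$, Proposition \ref{prop:equi} therefore gives
\begin{equation}\label{eq:En}
\psi_n/2\le\mu_J(E_n)\le3\psi_n\qquad\text{whenever }|J|\ge2^{\sqrt n-n}.
\end{equation}

Let $U_k=\bigcup_{n\ge k}A_n(\psi_n;\alpha)$. Fix $k$ and a cylinder $I$. Implied constants below depend only on $f$. Put
\[
\tilde g=g/g(|I|),\qquad G_n=\tilde g(2^{-n}).
\]
Choose a finite set $\mathcal F\subset\mathcal N$, whose elements are large in terms of $f$, $k$ and $I$, such that
\[
S:=\sum_{n\in\mathcal F}\psi_nG_n\ge1.
\]
In what follows $n$ and $j$ range over $\mathcal F$. In particular $G_n\ge1$.

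We claim that, for each cylinder $J\subseteq I$ of depth $m$,
\begin{equation}\label{eq:local}
\sum_{n:\,m_n\ge m}G_n\mu_J(E_n)\ll S+\tilde g(|J|).
\end{equation}
Write $|J|=2^{-t}$. By \eqref{eq:En}, the terms with $t\le n-\sqrt n$ contribute at most $3S$. By \eqref{eq:gmn}, the remaining terms satisfy $|n-t|\le\sqrt n$. So there are $O(\sqrt t)$ of them, and each has $n\asymp t$ and $G_n\ll\tilde g(|J|)$.

For such an $n$, split $J$ into cylinders of diameter comparable to $\min\{|J|,2^{-n}\}$. Each of these meets $O(1)$ of the intervals defining $A_n(\psi_n;\alpha)$, and each interval has $\mu$-measure $O(r_n^\gamma)$. Hence
\[
\mu_J(E_n)\ll\psi_n^\gamma+(r_n/|J|)^\gamma.
\]
The first terms sum to $O(t^{1/2-\gamma})=O(1)$. The second terms sum to $O(1)$, because $r_n<6|J|$ and $r_{n+1}\le r_n/2$. This proves \eqref{eq:local}.

Next, we remove the points that are covered too often. Let $R_n=\sum_{j\le n}\mathbf 1_{E_j}$. We apply \eqref{eq:local} to the cylinders of depth $m_j$ that make up $E_j\cap I$. Using \eqref{eq:gmn} and \eqref{eq:En}, this gives
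\[
\sum_nG_n\int_{E_n}R_n\,\mathrm d\mu_I=\sum_j\sum_{n\ge j}G_n\mu_I(E_j\cap E_n)\ll\sum_j\psi_j(S+G_j)\ll S^2.
\]
On the other hand, $\sum_nG_n\mu_I(E_n)\ge S/2$. By Markov's inequality, if $C=C(f)$ is large enough then the sets $E_n'=I\cap E_n\cap\{R_n\le CS\}$ satisfy
\[
\sum_nG_n\mu_I(E_n')\ge S/4.
\]
No point lies in more than $CS$ of these sets.

Define
\[
\nu=\frac{g(|I|)}{S}\sum_nG_n\,\mu|_{E_n'}.
\]
This measure has bounded density, is concentrated on $I\cap U_k$, and satisfies $\nu(I)\ge g(|I|)\mu(I)/4$. Let $J\subseteq I$ have depth $m$. We bound the terms with $m_n\ge m$ using \eqref{eq:local}. For the other terms we have $G_n\le\tilde g(|J|)$, and we use the bound on the overlap. Thus
\[
\nu(J)\ll\frac{g(|I|)}S\bigl(S+\tilde g(|J|)+S\tilde g(|J|)\bigr)\mu(J)\ll f(|J|).
\]

If $g$ is unbounded, then Lemma \ref{lem:construction} applies to a fixed multiple of $\nu$, with $\omega_m\asymp g(3^{-m})$. It gives $\cH^f(W_2(\psi;\alpha))=\infty=\cH^f(K)$.

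If $g$ is bounded, then $\nu$ is at most a fixed multiple of $\mu$, so $\mu(I\cap U_k)\gg\mu(I)$ for every cylinder $I$. By the density theorem, $\mu(U_k)=1$ for all $k$, and hence $\mu(W_2(\psi;\alpha))=1$. In this case $\cH^f$ is a constant multiple of $\cH^\gamma$. This completes the proof of Theorem \ref{thm:measure}.

\subsection{Hausdorff dimension}

It remains to prove the lower bound in Theorem \ref{thm:dimension}. The error term $o(n)$ in Proposition \ref{prop:entropy} gives no direct control over cylinders of depth $o(n)$. We recover these scales from the invariance of $\mu$ under $T$.

\begin{lemma}\label{lem:fibre}
Let $\tau>0$ and $0<s<\gamma-\tau/(1+\tau)$, and let $I$ be a cylinder. For each $n$ there is a set of $\alpha\in K$, of $\mu$-measure $1-o(1)$ as $n\to\infty$, on which the following holds. There is a measure $\nu$ with bounded density, concentrated on $A_n(2^{-\tau n};\alpha)$, such that
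\[
\nu(I)\ge\mu(I)/2,\qquad\nu(J)\le|J|^s\quad\text{for all cylinders }J.
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil\gamma\tau n\rceil$ and $\pi=\pi_{n,\ell}$. The level set $P(\alpha)=\{x\in K:\pi(x)=\pi(\alpha)\}$ lies in $A_n(2^{-\tau n};\alpha)$. We will construct $\nu$ on it.

Since $\ell/M\to\tau/(1+\tau)$, we can fix $\delta>0$ such that
\begin{equation}\label{eq:room}
(\gamma-s)M-\ell\ge2\delta n\qquad\text{and}\qquad\ell+\delta n\le2n
\end{equation}
for large $n$. Put $b=\lfloor\delta n\rfloor$ and $\eps=(\gamma-s)\delta/2$. Let $m_0$ be the depth of $I$, and fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
e^\eta\le3^{\gamma-s}\qquad\text{and}\qquad(1-\mu(I))e^{\eta m_0}\le1-\tfrac34\mu(I).
\end{equation}

\emph{Step 1: cylinders of depth at most $b$.} Let $\Pi=\pi_{n,\ell+b}(X)$. By \eqref{eq:room}, we have $\gamma(M+b-2b)\ge\ell+b$. Proposition \ref{prop:entropy}, applied with $\ell+b$ in place of $\ell$, therefore gives
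\[
\ent(\Pi\mid X_1,\dots,X_{2b})=\ell+b+o(n).
\]
As $\ent(\Pi)\le\ell+b$, the mutual information between $\Pi$ and $(X_1,\dots,X_{2b})$ is $o(n)$. By the chain rule, this says that
\[
\sum_{j\le2b}\bigl(\gamma-\ent(X_j\mid\Pi,X_{<j})\bigr)=o(n).
\]
Let $q_j(x)$ be the conditional probability that $X_j=x_j$, given that $\Pi$ and $X_{<j}$ take their values at $x$. Put $\Delta_j=|2q_j-1|$. By Pinsker's inequality, $\E\sum_{j\le2b}\Delta_j^2=o(n)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Delta}
\E\sum_{j\le2b}\Delta_j=o(n).
\end{equation}

Call an integer $a\in[0,b)$ \emph{bad for $x$} if $\sum_{a<j\le a+m}\Delta_j(x)>\eta m$ for some $1\le m\le b$. Working greedily from left to right, we can cover the bad integers by disjoint intervals $[a,a+m)$ of this kind. So there are at most $\eta^{-1}\sum_{j\le2b}\Delta_j(x)$ bad integers. By \eqref{eq:Delta}, we can choose $a\in[0,b)$ such that the set $\mathcal R$ of those $x$ for which $a$ is not bad has measure $1-o(1)$. For $x\in\mathcal R$ and $m\le b$, we have
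\begin{equation}\label{eq:prodq}
\prod_{a<j\le a+m}q_j(x)\le2^{-m}e^{\eta m}.
\end{equation}

Let $\mu'$ be the push-forward of $\mu|_{\mathcal R}$ under $T^a$. Then $\mu'\le\mu$, and $\mu'$ has mass $1-o(1)$. Let $P$ be a level set of $\pi$, and let $J$ be a cylinder of depth $m\le b$. Since $2^nT^ax\equiv3^a2^nx\pmod1$, the value $\pi(T^aX)$ is determined by $\Pi$. Thus $T^{-a}P$ is a union of level sets of $(\Pi,X_1,\dots,X_a)$. On each of these, the conditional probability of $\mathcal R\cap T^{-a}J$ is at most $2^{-m}e^{\eta m}$, by \eqref{eq:prodq}. Summing, we find that
\begin{equation}\label{eq:shallow}
\mu'(J\cap P)\le2^{-m}e^{\eta m}\mu(P)\le|J|^s\mu(P)\qquad(m\le b).
\end{equation}

\emph{Step 2: deeper cylinders.} Let $\mu''$ be the restriction of $\mu'$ to the $(n,\ell,\eps)$-light points $x$ with $\mu(P(x))\ge3^{-\ell-\eps n}$. There are at most $3^\ell$ level sets, so by Lemma \ref{lem:light} the measure $\mu''$ has mass $1-o(1)$.

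Suppose that $J$ has depth $m>b$ and that $\mu''(J\cap P)>0$. If $m\le M$, we apply \eqref{eq:light} at a light point of $J\cap P$. By \eqref{eq:room} and the choice of $\eps$, this gives
\[
\frac{\mu''(J\cap P)}{\mu(P)}\le3^{2\eps n}\max\{3^{-\gamma m},3^{\ell-\gamma M}\}\le3^{-sm}.
\]
If $m>M$, then the same ratio is at most $3^{\ell+\eps n-\gamma m}\le3^{-sm}$, again by \eqref{eq:room}.

\emph{Step 3: conclusion.} For almost every $\alpha$ we may define $\nu_\alpha=\mu''|_{P(\alpha)}/\mu(P(\alpha))$. By Steps 1 and 2, we have $\nu_\alpha(J)\le|J|^s$ for all $J$. Moreover
\[
\nu_\alpha(K)\le1\qquad\text{and}\qquad\int\nu_\alpha(K)\,\mathrm d\mu(\alpha)=\mu''(K)=1-o(1).
\]
Hence $\nu_\alpha(K)\ge1-\mu(I)/4$ for a set of $\alpha$ of measure $1-o(1)$. For large $n$, \eqref{eq:shallow} and \eqref{eq:eta} show that the cylinders of depth $m_0$ other than $I$ carry total mass at most $1-\frac34\mu(I)$. For these $\alpha$, we deduce that $\nu_\alpha(I)\ge\mu(I)/2$.
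\end{proof}

For fixed $(\tau,s,I)$, the conclusion of Lemma \ref{lem:fibre} holds for infinitely many $n$, for $\mu$-almost every $\alpha$. Thus almost every $\alpha$ has this property simultaneously for all cylinders $I$ and all admissible rational $\tau$ and $s$.

Fix such $\alpha$, $\tau$ and $s$, and let $0<s'<s$. We apply Lemma \ref{lem:construction} with
\[
f(r)=r^{s'},\qquad U_k=\bigcup_{n\ge k}A_n(2^{-\tau n};\alpha),\qquad\omega_m=\tfrac12\,3^{(s-s')m},
\]
using the measures $|I|^{s'-s}\nu|_I$. This gives $\dimh W_2(\tau;\alpha)\ge s'$. Letting $s'$ and $s$ increase to $\gamma-\tau/(1+\tau)$ proves the lower bound for rational $\tau<\gamma/(1-\gamma)$. It follows for all $\tau$ in this range, because $W_2(\tau;\alpha)$ decreases with $\tau$ and the formula is continuous. For $\tau\ge\gamma/(1-\gamma)$ there is nothing to prove, as $\alpha\in W_2(\tau;\alpha)$. This completes the proof of Theorem \ref{thm:dimension}.

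\section{Further discussion}

\subsection{The untranslated Cantor set}

Conjecture \ref{conj:BD} concerns the level sets of $\pi_{n,\ell}$ that sit at the origin. Proposition \ref{prop:entropy} and Lemma \ref{lem:light} control the level sets through all but an exponentially small proportion of the points of $K$. However, entropy cannot detect whether one prescribed level set is unusually heavy or unusually light. This is why our argument does not reach $\alpha=0$.

Bugeaud and Durand also predict that $W_2(\tau;0)$ contains no irrational number when $\tau>\gamma/(1-\gamma)$. In that range we obtain only dimension zero, and only for almost every translate.

\subsection{The role of the arithmetic input}

Proposition \ref{prop:equi} is effective. Its range, and hence the growth condition in \eqref{eq:moderate}, is set by the number of disjoint windows that Lemma \ref{lem:good} supplies. This number has order $\log n/\log\log n$, as does Stewart's lower bound for the number of non-zero ternary digits of $2^n$. By contrast, the error term in Theorem \ref{thm:entropy} is ineffective, since it comes from the Subspace Theorem.

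\begin{thebibliography}{99}
\bibitem{AGK} R. Ahlswede, P. G\'acs, and J. K\"orner, \emph{Bounds on conditional probabilities with applications in multi-user communication}, Z. Wahrsch. Verw. Gebiete 34 (1976).
\bibitem{ABCY} D. Allen, S. Baker, S. Chow, and H. Yu, \emph{A note on dyadic approximation in Cantor's set}, arXiv:2204.09452.
\bibitem{ACY} D. Allen, S. Chow, and H. Yu, \emph{Dyadic approximation in the middle-third Cantor set}, arXiv:2005.09300.
\bibitem{BW} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. 442 (1993).
\bibitem{Bak} S. Baker, \emph{Approximating elements of the middle third Cantor set with dyadic rationals}, arXiv:2203.12477.
\bibitem{Ban} P. Bandi, \emph{Averaged Fourier estimates and dyadic approximation on the Cantor set}, arXiv:2606.27034.
\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006).
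\bibitem{BD} Y. Bugeaud and A. Durand, \emph{Metric Diophantine approximation on the middle-third Cantor set}, arXiv:1305.6501.
\bibitem{CY} S. Chow and H. Yu, \emph{On a conjecture of Velani}, arXiv:2610.28839.
\bibitem{DLWW} X.-R. Dai, B. Li, B. Wang, and Y.-F. Wu, \emph{Metric results for dyadic approximation on the middle-third Cantor set}, arXiv:2606.25305.
\bibitem{Eve} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984).
\bibitem{Fal} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. 49 (1994).
\bibitem{GP} Y. Gu and Y. Polyanskiy, \emph{Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems}, arXiv:2005.05444.
\bibitem{LSV} J. Levesley, C. Salp, and S. Velani, \emph{On a problem of K. Mahler: Diophantine approximation and Cantor sets}, Math. Ann. 338 (2007).
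\bibitem{Mah} K. Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. 29 (1984).
\bibitem{Mon} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, Amer. Math. Soc., 1994.
\bibitem{PW} Y. Polyanskiy and Y. Wu, \emph{Strong data-processing inequalities for channels and Bayesian networks}, in Convexity and Concentration, Springer, 2017.
\bibitem{Sam} A. Samorodnitsky, \emph{On the entropy of a noisy function}, IEEE Trans. Inform. Theory 62 (2016).
\bibitem{Ste} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. Reine Angew. Math. 319 (1980).
\bibitem{Tal} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995).
\end{thebibliography}

\end{document}
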